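\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\Hom{\mathrm{Hom}}
\def\Sel{\mathrm{Sel}}
\def\Tr{\mathrm{Tr}}
\def\ord{\mathrm{ord}}
\def\Hu{H^1_{\mathrm{ur}}}
\def\pair#1#2{\langle #1,#2\rangle}

\title[Disparity in Selmer ranks via Hilbert reciprocity]
{Disparity in $2$-Selmer ranks of quadratic twists via Hilbert reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05, Secondary: 11E12}

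\begin{document}

\begin{abstract}
Klagsbrun, Mazur, and Rubin expressed the proportion of quadratic twists of an
elliptic curve that have odd $2$-Selmer rank in terms of a finite product of local
factors. We give a short proof of their theorem, for every elliptic curve over every
number field, using the classical $2$-descent map and the quadratic Hilbert symbol.
Theta groups are replaced by Lagrange interpolation, and Poitou--Tate duality by a
count of $S$-units. The Cassels--Tate pairing is not used.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Goldfeld's conjecture \cite{goldfeld} and Heath-Brown's work on the congruent number
curves \cite{hb} concern ranks in families of quadratic twists over $\Q$, where even and
odd $2$-Selmer ranks are equally common. Over other number fields the two parities can
be out of balance, and Klagsbrun, Mazur, and Rubin \cite{kmr} determined the imbalance
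exactly. The purpose of this paper is to give a simpler proof of their result.

Let $E$ be an elliptic curve over a number field $K$, and $\Delta_E$ the discriminant
of a model of $E$. Let $\Sigma$ be a finite set of places that includes those dividing
$2\infty$ and those of bad reduction. For a field $k$ write
$\cC(k) := \Hom(G_k,\{\pm1\})$, and let $\cC(K,X) \subset \cC(K)$ be the finite group of
characters unramified at all primes of norm greater than $X$. For $\chi \in \cC(K)$ put
$r(\chi) := \dim_{\F_2}\Sel_2(E^\chi/K)$.

If $v$ is a place of $K$ and $\psi \in \cC(K_v)$, let $\alpha_v(\psi)$ be the Kummer image
of $E^\psi(K_v)$ in $H^1(K_v,E^\psi[2]) = H^1(K_v,E[2])$. Viewing $\psi$ also as a
character of $K_v^\times$, set
$$
h_v(\psi) := \dim_{\F_2}\alpha_v(1)/(\alpha_v(1)\cap\alpha_v(\psi)), \qquad
\omega_v(\psi) := (-1)^{h_v(\psi)}\psi(\Delta_E).
$$
The local factors and the {\em disparity} of \cite[Definition 7.4]{kmr} are
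$$
\delta_v := \frac{1}{|\cC(K_v)|}\sum_{\psi\in\cC(K_v)}\omega_v(\psi), \qquad
\delta := (-1)^{r(1)}\prod_{v\in\Sigma}\delta_v.
$$

\begin{introthm}[Klagsbrun--Mazur--Rubin]
\label{thma}
We have $\delta \in [-1,1]\cap\Z[1/2]$, and once $X$ is large enough,
$$
\frac{|\{\chi\in\cC(K,X) : \text{$r(\chi)$ is odd}\}|}{|\cC(K,X)|} = \frac{1-\delta}{2}.
$$
\end{introthm}

The difficulty of the theorem lies in the congruence
\begin{equation}
\label{star}
r(\chi) - r(1) \equiv \sum_v h_v(\chi_v) \pmod 2,
\tag{$*$}
\end{equation}
which goes back to Kramer \cite{kramer}. Kramer's proof adds the Cassels pairings of
$E$ and $E^\chi$ and identifies the kernel of the sum with a group of global norms
(see \cite[Theorem 2.7 and Remark 2.8]{mr10}). Another route, described in
\cite[\S2]{dok}, uses the isogeny invariance of the Birch and Swinnerton-Dyer quotient.
The proof in \cite{kmr} rests on local and global duality, on the quadratic forms that
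Poonen and Rains \cite{pr} obtain from theta groups, on their theorem that Kummer images
are maximal isotropic, and on a comparison of the theta groups of $E$ and $E^\chi$.
The extensions to abelian varieties by Yu \cite{yu}, Morgan \cite{morgan}, and Bartel and
Morgan \cite[\S2]{bm} use the same tools.

We prove \eqref{star} without any of these results. Write $E$ as $y^2 = f(x)$ and let
$\theta$ be the root of $f$ in the algebra $K[t]/(f)$. On every twist $dy^2 = f(x)$, the
descent map is given by the same formula $\kappa(x) = f(x)(x-\theta)$. The key point
(Proposition \ref{key}) is that the Hilbert symbol of $\kappa(x)$ and $\kappa(x')$ is
trivial exactly when the conic
$$
\Tr\bigl(\kappa(x)\kappa(x')u^2/f'(\theta)\bigr) = 0
$$
has a local point. This takes a few lines: the relation $(s,1-s)=0$ computes the symbol,
and Lagrange interpolation diagonalizes the conic. The conic depends only on the class of
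the product $\kappa(x)\kappa(x')$, so when these products come from one global class,
Hilbert reciprocity applies to it. Linear algebra then gives \eqref{star}.
The formula for $\kappa$ also settles the places outside $\Sigma$ by inspection, with no
need for local norm indices or for a classification of primes by their Frobenius elements.

Several ingredients are borrowed. The plan of comparing three Lagrangian subspaces and
then averaging is that of \cite{kmr}. Lemma \ref{three} is a shortened form, with a weaker
hypothesis, of \cite[Lemma 2.3 and Proposition 2.4]{kmr}, which derive from
\cite{howard,mr07}. Hilbert symbols and $S$-units are familiar tools in explicit descent;
see \cite{cassels}, and \cite[\S1]{css} for the case where $f$ splits. The conic is also
classical in $2$-descent (see for example \cite{simon}). Its Brauer class is the
period-index obstruction, which is a quadratic map by work of Zarhin \cite{zarhin} and
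O'Neil \cite{oneil} and which underlies \cite{pr}. We use neither that interpretation nor
the quadratic property. What we add is the direct proof of Proposition \ref{key}, and the
observation that this one identity suffices.

The paper is arranged as follows. In \S\ref{notation} we list the classical facts that we
use, and \S\ref{lagr} contains the linear algebra. In \S\ref{selmer} we compare the Selmer
groups attached to two sets of local conditions, and in \S\ref{twists} we check that the
comparison applies to twists of $E$. Theorem \ref{thma} is proved in \S\ref{parity},
together with its version \cite[Theorem 7.6]{kmr} for arbitrary two-dimensional
$\F_2$-representations. We do not treat the separate results of \cite[\S8]{kmr} on
characters of odd order.

\section{Notation}
\label{notation}

Fix a monic separable cubic $f \in K[t]$ with discriminant $\Delta$, and let $E$ be the
curve $y^2 = f(x)$, so that $\Delta_E = \Delta$ up to squares. Let
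$L := K[t]/(f) = K[\theta]$, with norm $N$ and trace $\Tr$. A place of $L$ means a place of
one of its factor fields. Thus $L_v := L\otimes K_v = \prod_{w\mid v}L_w$, and we let $m_v$
be the number of factors.

For a ring $R$ we abbreviate $R^\times/(R^\times)^2$ to $R^\times/2$. All dimensions are over
$\F_2$. Define
$$
V := \ker(N : L^\times/2 \to K^\times/2), \qquad
V_v := \ker(N : L_v^\times/2 \to K_v^\times/2).
$$
For finite $v$, let $U_v \subset V_v$ consist of the classes of even valuation at every
$w \mid v$. We use the same letter for a global class and its localizations.

The Hilbert symbol $(s,s')_v \in \F_2$ of $s,s' \in K_v^\times$ is $0$ if
$z_0^2 - sz_1^2 - s'z_2^2$ has a nontrivial zero over $K_v$, and $1$ otherwise. We identify
$d \in K^\times/2$ with the character of $K(\sqrt d)/K$, and similarly over $K_v$, where
$d$ becomes the character $s \mapsto (-1)^{(d,s)_v}$.

The following facts hold for every number field, and we apply them both to $K$ and to the
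factors of $L$ (see \cite[\S\S63, 65, 71]{omeara} and \cite[\S IV.5]{fv}).
\begin{itemize}
\item[(H1)]
The Hilbert symbol is a nondegenerate symmetric bilinear pairing on $K_v^\times/2$, and
$(s,s')_v = 0$ if $s+s'$ is $0$ or $1$.
\item[(H2)]
If $L_w/K_v$ is finite, $s \in K_v^\times$, and $a \in L_w^\times$, then
$(s,a)_w = (s,N_{L_w/K_v}a)_v$.
\item[(H3)]
If $v \nmid 2\infty$ and $u$ is a nonsquare unit, then $(u,s)_v \equiv \ord_v(s) \pmod 2$.
\item[(H4)]
If $s,s' \in K^\times$, then almost all $(s,s')_v$ vanish and $\sum_v (s,s')_v = 0$.
\item[(H5)]
An element of $K$ that is a square in every $K_v$ is a square.
\end{itemize}

We also need two standard facts about $2$-descent on the twists $E^d : dy^2 = f(x)$, which
all have the same Galois module of $2$-torsion points. For $x$ not a root of $f$, put
$$
\kappa(x) := f(x)(x-\theta).
$$
Its norm is $f(x)^4$, a square.
\begin{itemize}
\item[(D1)]
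For fields $k \supset K$ there is an isomorphism of $H^1(k,E[2])$ with the kernel of
$N : (L\otimes k)^\times/2 \to k^\times/2$, functorial in $k$. For $d \in k^\times$, the
Kummer injection of $E^d(k)/2E^d(k)$ into this group sends a point $(x,y)$ with $y \neq 0$
to the class of $d(x-\theta)$, that is, to the class of $\kappa(x)$.
\item[(D2)]
With absolute values normalized to satisfy the product formula,
$$
|K_v^\times/2| = 4/|2|_v, \qquad
|E^d(K_v)/2E^d(K_v)| = |E(K_v)[2]|/|2|_v = 2^{m_v-1}/|2|_v.
$$
\end{itemize}
For (D1) see \cite[\S1]{schaefer}, applied to the model of $E^d$ with coordinate $dx$.
For (D2) see \cite[\S63]{omeara} and \cite[Lemma I.3.3]{milne}; the archimedean cases are
clear by inspection. From now on we view $\alpha_v(d)$ in $V_v$ and $\Sel_2(E^d/K)$ in $V$.

\section{Lagrangian subspaces}
\label{lagr}

In this section $M$ is a finite $\F_2$-vector space, written additively, with a
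nondegenerate symmetric pairing. A subspace $A$ is {\em Lagrangian} if $A = A^\perp$.
Equivalently, the pairing vanishes on $A$ and $\dim A = \frac12\dim M$.

\begin{lem}
\label{three}
Suppose $A$, $B$, $Z$ are Lagrangian, and $\pair ab = 0$ whenever $a \in A$, $b \in B$, and
$a+b \in Z$. Then
$$
\dim(A\cap Z) + \dim(B\cap Z) \equiv \dim A/(A\cap B) \pmod 2.
$$
\end{lem}

\begin{proof}
Let $W := (A+B)\cap Z$, so $W^\perp = (A\cap B)+Z$. For $z = a+b$ and $z'$ in $W$, put
$[z,z'] := \pair{a}{z'}$. This is well defined because $A\cap B \subset W^\perp$, and it is
alternating because $[z,z] = \pair ab = 0$.

The element $z$ lies in the kernel of this form exactly when $a \in (A\cap B)+Z$, that is,
when the decomposition $z = a+b$ can be chosen with $a,b \in Z$. So the kernel is
$W_0 := (A\cap Z)+(B\cap Z)$. With $e := \dim(A\cap B\cap Z)$ we have
\begin{align*}
\dim W &= \dim M - \dim W^\perp = \dim A/(A\cap B) + e, \\
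\dim W_0 &= \dim(A\cap Z) + \dim(B\cap Z) - e.
\end{align*}
These have the same parity, since an alternating form has even rank.
\end{proof}

\section{Hilbert symbols and Selmer structures}
\label{selmer}

For $a,b \in L_v^\times/2$ define $\pair ab_v := \sum_{w\mid v}(a,b)_w$. By (H2),
\begin{equation}
\label{proj}
\pair sa_v = (s,Na)_v \quad\text{for $s \in K_v^\times$.}
\end{equation}
Since $Ns = s^3$, the group $L_v^\times/2$ is the direct sum of $K_v^\times/2$ and $V_v$, and
by \eqref{proj} the sum is orthogonal. Hence the pairing is nondegenerate on $V_v$, and
(D2) gives
\begin{equation}
\label{size}
|V_v| = \frac{4^{m_v}/|2|_v^3}{4/|2|_v} = \bigl(2^{m_v-1}/|2|_v\bigr)^2.
\end{equation}

\begin{lem}
\label{unram}
Suppose $v \nmid 2\infty$ is unramified in $L$. Then $\dim U_v = m_v-1$, and
$(d,\Delta)_v \equiv \ord_v(d)\dim U_v \pmod 2$ for every $d \in K_v^\times$.
\end{lem}

\begin{proof}
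The unit classes in $L_v^\times/2$ form a space of dimension $m_v$. The norm maps it onto
the one-dimensional space of unit classes in $K_v^\times/2$, with kernel $U_v$.

The splitting field of $f$ over $K_v$ is unramified, so $\ord_v(\Delta)$ is even.
Frobenius permutes the three roots in $m_v$ cycles, so $\Delta$ is a square exactly when
$m_v-1$ is even. Now apply (H3).
\end{proof}

\begin{lem}
\label{units}
Suppose $S$ is a finite set of places, containing those dividing $2\infty$, such that every
ideal of the ring $\cO_{L,S}$ of $S$-integers of $L$ is principal. Then
$$
Z := \{c \in V : \text{$c \in U_v$ for all $v \notin S$}\}
$$
maps isomorphically onto a Lagrangian subspace of $V_S := \prod_{v\in S}V_v$, for the
pairing $\sum_{v \in S}\pair{\;}{\;}_v$.
\end{lem}

\begin{proof}
By the hypothesis on ideals, $Z$ is the kernel of the surjection
$N : \cO_{L,S}^\times/2 \to \cO_{K,S}^\times/2$. Dirichlet's unit theorem gives
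$\dim Z = \sum_{v\in S}(m_v-1)$, and this is $\frac12\dim V_S$ by \eqref{size} and the
product formula. The pairing vanishes on $Z$ by (H3) and (H4).

For injectivity, let $u$ be an $S$-unit in a factor of $L$ that is a square at all places
above $S$. Let $w$ be any other place of that factor, and $\pi$ a generator of the
corresponding prime ideal of the $S$-integers. The symbol $(u,\pi)$ vanishes at every place
except possibly $w$, and hence at $w$ too by (H4). By (H3), $u$ is a square at $w$.
So $u$ is a square by (H5).
\end{proof}

\begin{defn}
A {\em Selmer structure} is a family $A = (A_v)$ of Lagrangian subspaces $A_v \subset V_v$
with $A_v = U_v$ for almost all $v$. Its {\em Selmer group} is
$$
\Sel(A) := \{c \in V : \text{$c \in A_v$ for all $v$}\}.
$$
\end{defn}

\begin{thm}
\label{compare}
Suppose $A$ and $B$ are Selmer structures, and there are functions $q_v : V_v \to \F_2$
such that
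\begin{enumerate}
\item
$\pair ab_v = q_v(ab)$ for all $v$, all $a \in A_v$, and all $b \in B_v$,
\item
if $c \in V$, then almost all $q_v(c)$ vanish and $\sum_v q_v(c) = 0$.
\end{enumerate}
Then
$$
\dim\Sel(A) - \dim\Sel(B) \equiv \sum_v \dim A_v/(A_v\cap B_v) \pmod 2.
$$
\end{thm}

\begin{proof}
Class groups are finite, so we can choose $S$ as in Lemma \ref{units} with
$A_v = B_v = U_v$ for $v \notin S$. Then $A_S := \prod_{v\in S}A_v$,
$B_S := \prod_{v\in S}B_v$, and $Z$ are Lagrangian in $V_S$, and the two Selmer groups are
$A_S\cap Z$ and $B_S\cap Z$.

Suppose $a \in A_S$, $b \in B_S$, and $ab = c \in Z$. For $v \notin S$ we have $c \in A_v$,
so $q_v(c) = \pair c1_v = 0$ by (i). Therefore
$$
\pair ab = \sum_{v\in S}q_v(c) = \sum_{\text{all $v$}}q_v(c) = 0,
$$
and Lemma \ref{three} applies.
\end{proof}

\section{Twists of elliptic curves}
\label{twists}

We now construct functions $q_v$ that serve for all twists of $E$ at once.

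\begin{defn}
\label{qdef}
For $c \in L_v^\times$, consider the nondegenerate ternary quadratic form over $K_v$
$$
Q_c(u) := \Tr\bigl(cu^2/f'(\theta)\bigr), \qquad u \in L_v.
$$
Let $q_v(c) := 0$ if $Q_c$ has a nontrivial zero, and $q_v(c) := 1$ otherwise.
\end{defn}

Multiplying $c$ by a square or by an element of $K_v^\times$ does not change $q_v(c)$.
In particular $q_v$ is a function on $V_v$.

\begin{lem}
\label{recip}
If $c \in L^\times$, then almost all $q_v(c)$ vanish and $\sum_v q_v(c) = 0$.
\end{lem}

\begin{proof}
The form $Q_c$ is defined over $K$, so it is equivalent to a multiple of
$z_0^2 - sz_1^2 - s'z_2^2$ with $s,s' \in K^\times$. Then $q_v(c) = (s,s')_v$ for every $v$,
and (H4) applies.
\end{proof}

\begin{prop}
\label{key}
Suppose $x, x' \in K_v$ are distinct and are not roots of $f$. Put $s := f(x)(x-x')$ and
$s' := f(x')(x'-x)$. Then
$$
\pair{\kappa(x)}{\kappa(x')}_v = (s,s')_v = q_v(\kappa(x)\kappa(x')).
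$$
\end{prop}

\begin{proof}
Up to squares, $s\kappa(x)$ and $s'\kappa(x')$ are the two terms on the left of
$$
\frac{x-\theta}{x-x'} + \frac{x'-\theta}{x'-x} = 1.
$$
By (H1) and \eqref{proj} it follows that
$$
0 = \pair{s\kappa(x)}{s'\kappa(x')}_v = (s,s')_v + \pair{\kappa(x)}{\kappa(x')}_v,
$$
which is the first equality.

For the second, let $F(t) := f(t)(t-x)(t-x')$, so $F'(x) = s$ and $F'(x') = s'$.
For $g = g_2t^2+g_1t+g_0 \in K_v[t]$, interpolate $g^2$ at the five roots $\xi$ of $F$.
The coefficient of $t^4$ in Lagrange's formula gives
$$
g_2^2 = \sum_{\xi}\frac{g(\xi)^2}{F'(\xi)}
   = Q_c(g(\theta)) + \frac{g(x)^2}{s} + \frac{g(x')^2}{s'},
\qquad c := \frac{1}{(x-\theta)(x'-\theta)}.
$$
The maps $g \mapsto g(\theta) \in L_v$ and $g \mapsto (g_2,\,g(x)/s,\,g(x')/s') \in K_v^3$
are linear isomorphisms. Hence $Q_c$ is equivalent to $z_0^2 - sz_1^2 - s'z_2^2$, and
$q_v(c) = (s,s')_v$. Finally, $c$ and $\kappa(x)\kappa(x')$ differ by a scalar and a square.
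\end{proof}

\begin{cor}
\label{kummer}
Suppose $d,d' \in K_v^\times$. Then $\alpha_v(d)$ is Lagrangian, and
$\pair ab_v = q_v(ab)$ for all $a \in \alpha_v(d)$ and $b \in \alpha_v(d')$.
\end{cor}

\begin{proof}
The group $2E^d(K_v)$ is infinite. So by (D1), each element of $\alpha_v(d)$ is the class of
$\kappa(x)$ for infinitely many $x$ with $f(x) \in d(K_v^\times)^2$. We may therefore take
$a = \kappa(x)$ and $b = \kappa(x')$ with $x \neq x'$, and Proposition \ref{key} gives
$\pair ab_v = q_v(ab)$.

If $d = d'$, then $s' = -s$ up to squares, so $\pair ab_v = (s,-s)_v = 0$. Since
$|\alpha_v(d)|^2 = |V_v|$ by (D2) and \eqref{size}, the subspace $\alpha_v(d)$ is Lagrangian.
\end{proof}

\begin{lem}
\label{good}
Suppose $v \notin \Sigma$ and $d \in K_v^\times$. Then $v$ is unramified in $L$, and
\begin{enumerate}
\item
if $\ord_v(d)$ is even then $\alpha_v(d) = U_v$,
\item
if $\ord_v(d)$ is odd then $\alpha_v(d)\cap U_v$ is trivial.
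\end{enumerate}
\end{lem}

\begin{proof}
The statement does not depend on the model of $E$ over $K_v$. Since $v \nmid 2$ and the
reduction is good, we may assume that $f$ is integral at $v$ and $\Delta$ is a unit. The roots
$e_1,e_2,e_3$ of $f$ are then integral, lie in an unramified extension, and have distinct
reductions.

Write a nontrivial element of $\alpha_v(d)$ as $\kappa(x)$ with $f(x) \in d(K_v^\times)^2$.
Then $x$ is integral, for otherwise $\kappa(x)/x^4$ would be a principal unit, and so a
square. At most one $x-e_i$ is a nonunit. Hence the three conjugates $f(x)(x-e_i)$ of
$\kappa(x)$ have valuations $2n,n,n$ in some order, where
$n := \ord_v(f(x)) \equiv \ord_v(d) \pmod 2$. Thus $\kappa(x) \in U_v$ if and only if
$\ord_v(d)$ is even. This proves (ii), and the inclusion $\alpha_v(d) \subset U_v$ in (i).
Both spaces have dimension $m_v-1$, by (D2) and Lemma \ref{unram}.
\end{proof}

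\section{Parity disparity}
\label{parity}

\begin{prop}
\label{sign}
For every $d \in K^\times/2$ we have
$$
(-1)^{r(d)} = (-1)^{r(1)}\prod_{v\in\Sigma}\omega_v(d).
$$
\end{prop}

\begin{proof}
By Corollary \ref{kummer} and Lemmas \ref{recip} and \ref{good}, the families
$(\alpha_v(1))$ and $(\alpha_v(d))$ are Selmer structures satisfying the hypotheses of
Theorem \ref{compare}. That theorem gives \eqref{star}, and adding
$\sum_v(d,\Delta)_v = 0$ we get
$$
r(d) - r(1) \equiv \sum_v\bigl(h_v(d) + (d,\Delta)_v\bigr) \pmod 2.
$$
If $v \notin \Sigma$, then $h_v(d) \equiv \ord_v(d)\dim U_v \equiv (d,\Delta)_v$ by Lemmas
\ref{good} and \ref{unram}, so the term at $v$ vanishes. If $v \in \Sigma$, the term at $v$
is the exponent of $-1$ in $\omega_v(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
By weak approximation, $K^\times/2$ maps onto the finite group
$\Gamma := \prod_{v\in\Sigma}K_v^\times/2$. Take $X$ so large that $\cC(K,X)$ contains a
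preimage of each element of $\Gamma$. Then $\cC(K,X) \to \Gamma$ is a surjective
homomorphism, so its fibers have equal size, and Proposition \ref{sign} gives
$$
\frac{1}{|\cC(K,X)|}\sum_{\chi\in\cC(K,X)}(-1)^{r(\chi)}
   = \frac{(-1)^{r(1)}}{|\Gamma|}\sum_{(d_v)\in\Gamma}\;\prod_{v\in\Sigma}\omega_v(d_v)
   = \delta.
$$
The left side is $1-2\rho$, where $\rho$ is the proportion of $\chi$ with $r(\chi)$ odd.
Since $\delta$ is an average of signs over the $2$-group $\Gamma$, it lies in
$[-1,1]\cap\Z[1/2]$.
\end{proof}

\begin{exa}
Suppose $v$ is real. If $\Delta < 0$, then $V_v$ is trivial and $(-1,\Delta)_v = 1$.
If $\Delta > 0$, let $e_1<e_2<e_3$ be the roots of $f$. On $(e_1,e_2)$, where $f>0$, the
signs of $\kappa(x)$ are $(+,-,-)$. On $(e_2,e_3)$, where $f<0$, they are $(-,-,+)$.
These classes generate $\alpha_v(1)$ and $\alpha_v(-1)$, so $h_v(-1) = 1$. In both cases
$\omega_v(-1) = -1$ and $\delta_v = 0$. This recovers \cite[Corollary 7.10(i)]{kmr}: there
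is no disparity over a field with a real place.
\end{exa}

We end with the axiomatic version of Theorem \ref{thma}, in which the conclusions of
\S\ref{twists} become hypotheses. Let $T$ be a two-dimensional $\F_2$-representation of
$G_K$. Let $\Sigma$ now be any finite set of places that includes those dividing $2\infty$
and those where $T$ ramifies. Suppose we are given
\begin{itemize}
\item
for each $v$, a quadratic form $q_v$ on $H^1(K_v,T)$ whose bilinear form is the Tate
pairing, such that for $c \in H^1(K,T)$ almost all $q_v(c)$ vanish and $\sum_v q_v(c) = 0$,
\item
for each $v$ and $\psi \in \cC(K_v)$, a Lagrangian subspace $\alpha_v(\psi)$ on which $q_v$
vanishes, such that for $v \notin \Sigma$ it equals $\Hu(K_v,T)$ if $\psi$ is unramified and
meets $\Hu(K_v,T)$ trivially if $\psi$ is ramified.
\end{itemize}
A global metabolic structure with twisting data \cite[Definitions 3.3, 4.4, 4.7]{kmr}
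supplies these. Let $r(\chi)$ be the dimension of the subgroup of $H^1(K,T)$ cut out by the
$\alpha_v(\chi_v)$. Define $\delta$ as in the Introduction, replacing $\Delta_E$ by a
generator of the kernel of $K^\times/2 \to K(T)^\times/2$, where $K(T)$ is the splitting
field of $T$.

\begin{thm}[{\cite[Theorem 7.6]{kmr}}]
\label{general}
The conclusion of Theorem \ref{thma} holds in this setting.
\end{thm}

\begin{proof}
Choose $f$ whose roots form a $G_K$-set isomorphic to $T-\{0\}$. Then $T \cong E[2]$, the
field $K(T)$ is the splitting field of $f$, and the kernel above is generated by $\Delta$.
By (D1), $H^1(K,T) = V$ and $H^1(K_v,T) = V_v$. Under this identification the Tate pairing is
$\pair{\;}{\;}_v$ (see \cite[\S4]{fss}). For $v \notin \Sigma$ we have $\Hu(K_v,T) = U_v$,
since an element of $L_v^\times$ becomes a square over the maximal unramified extension of
$K_v$ exactly when its valuations are even.

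If $a \in \alpha_v(\psi)$ and $b \in \alpha_v(\psi')$, then
$\pair ab_v = q_v(ab) - q_v(a) - q_v(b) = q_v(ab)$. So the given data have the properties
that Corollary \ref{kummer} and Lemmas \ref{recip} and \ref{good} supplied in the proof of
Proposition \ref{sign}. That proof, and the proof of Theorem \ref{thma}, apply unchanged.
\end{proof}

\end{document}
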